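\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Concurrent affine diameters]
{A solution to the problem of concurrent affine diameters in three-dimensional space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"unbaum asked whether every convex body in $\R^n$ has an interior point that lies on $n+1$ affine diameters. We determine the optimal number for $n=3$. Every convex body in $\R^3$ has an interior point on five affine diameters, and five cannot be improved, even for bodies of constant width with $C^{1,1}$ boundary. For bodies of class $C^2_+$ the optimal number is seven. In particular, Heil's bound of ten concurrent normals for three-dimensional bodies of constant width is sharp, but it rises to fourteen when the boundary is $C^2$.
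\end{abstract}

\maketitle

\section{Introduction}

A chord of a convex body $K\subset\R^n$ is an {\it affine diameter} if its endpoints lie in two distinct parallel supporting hyperplanes of $K$. Let $N(K,x)$ be the number of affine diameters containing the point $x$, and put
$$N(K)=\sup_{x\in\inte K}N(K,x).$$
Gr\"unbaum \cite{G} conjectured in 1963 that $N(K)\ge n+1$ for every $K$. Klee \cite{K} had proved this for bodies whose Minkowski measure of asymmetry exceeds $n-1$, and Guo and Toth \cite{GT} gave another sufficient condition. For arbitrary bodies the best published bound we know of is $N(K)\ge3$, see \cite{Ko} and the survey \cite{So}. The parallel question about centroids of hyperplane sections is studied in \cite{PTW} and \cite{JZ}.

The affine diameters of a body of constant width are its normals, each of them normal at both ends. For such bodies the problem is therefore a part of the concurrent normals problem, see \cite[A3]{CFG} and \cite{P}. Heil \cite{H1}, \cite{H2} showed that a body of constant width in $\R^3$ has a point on ten normals, that is, on five diameters.

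In this paper we find the least possible value of $N(K)$ in $\R^3$. It depends on the smoothness of the body:
$$\min_{K}N(K)=5,\qquad\qquad \min_{K\in C^2_+}N(K)=7 .$$
The first equality confirms Gr\"unbaum's conjecture for $n=3$ with one diameter to spare. Both minima are attained by bodies of constant width arbitrarily close to a ball, and the first one by a body with $C^{1,1}$ boundary. Thus Heil's bound is best possible, but no body with $C^2$ boundary attains it. We do not consider dimensions $n\ge4$.

\section{Affine diameters}

Throughout, $K\subset\R^3$ is a convex body (a compact convex set with non-empty interior) and $h$ is its support function. When the origin is an interior point of $K$, we write $\rho_K$ for the radial function and $\|\cdot\|_K=1/\rho_K$ for the Minkowski functional. See \cite{Sc} for standard facts about these functions. A chord is an affine diameter if and only if no parallel chord is longer, see \cite{So}.

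We say that $K$ is of class $C^2_+$ if $h$ is $C^2$ away from the origin and the Hessian $D^2h(u)$ is positive definite on $u^\perp$ for every $u\in S^2$.

Suppose first that $h$ is $C^1$ away from the origin. Then the affine diameters of $K$ are the segments $[\nabla h(-u),\nabla h(u)]$, $u\in S^2$. Let
$$H(u)=\frac{h(u)-h(-u)}2,\qquad W(u)=\frac{h(u)+h(-u)}2 .$$
For $x\in\R^3$ consider the odd function
$$f_x(u)=\frac{H(u)-\langle x,u\rangle}{W(u)},\qquad u\in S^2 .$$
Its extension of degree $0$ has gradient $(\nabla H-x-f_x\nabla W)/W$. Together with Euler's identity, this shows that $u$ is a critical point of $f_x$ with value $t$ if and only if $x=c(u,t)$, where
\begin{equation}\label{eq:c}
c(u,t)=\nabla H(u)-t\nabla W(u)=\frac{1-t}2\nabla h(u)+\frac{1+t}2\nabla h(-u).
\end{equation}
In particular, $N(K,x)$ does not exceed the number of antipodal pairs of critical points of $f_x$. If $h$ is $C^2$, the Hessian of $f_x$ at such a point is $1/W(u)$ times the restriction to $u^\perp$ of
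\begin{equation}\label{eq:hess}
D^2H(u)-tD^2W(u)=\frac{1-t}2D^2h(u)-\frac{1+t}2D^2h(-u).
\end{equation}

\begin{Lem}\label{Lem:smooth}
Let $K$ be of class $C^2_+$.

(a) For almost every $x\in\R^3$ all critical points of $f_x$ are non-degenerate.

(b) If $f_x$ has more than two critical points, then $x\in\inte K$, and $N(K,x)$ equals the number of antipodal pairs of critical points of $f_x$.
\end{Lem}

\proof
(a) The map $c:S^2\times\R\to\R^3$ is $C^1$. Its differential acts on $u^\perp$ as the operator (\ref{eq:hess}), and $\langle\partial_tc,u\rangle=-W(u)\ne0$. So the differential is singular exactly when (\ref{eq:hess}) is singular on $u^\perp$, and Sard's theorem applies.

(b) Since $K$ is strictly convex, $c(u,t)\in\inte K$ if and only if $|t|<1$. If $x\notin\inte K$, then (\ref{eq:hess}) is definite on $u^\perp$ at every critical point of $f_x$. By the Poincar\'e--Hopf theorem there are only two critical points. If $x\in\inte K$, each critical pair gives an affine diameter through $x$. Different pairs give different diameters, because every boundary point has only one outer normal.
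\qed

\medskip

For a general body we use the directions of the diameters instead of their normals. Until the end of this section $K$ is an arbitrary convex body such that
\begin{equation}\label{eq:finite}
N(K,x)<\infty\qquad\mbox{for all }x\in\inte K .
\end{equation}
For $v\in S^2$ the set
$$A(v)=K\cap\left(K+\rho_{K-K}(v)v\right)$$
consists of the forward endpoints of the affine diameters with direction $v$. It is non-empty, compact and convex, and the map $v\mapsto A(v)$ has closed graph. Let $P_v$ be the orthogonal projection onto $v^\perp$. For $x\in\inte K$ put
$$\Xi_x(v)=P_v\left(A(v)-x\right).$$
Then $\Xi_x(-v)=\Xi_x(v)$. Moreover, $0\in\Xi_x(v)$ if and only if $x$ lies on an affine diameter with direction $v$.

An affine diameter $[b,a]$ that meets $\inte K$ is the only one in its direction. Indeed, let $[b',a']$ be another one, so that $a'-b'=a-b$. Two parallel supporting planes through $a$ and $b$ must also contain $a'$ and $b'$. Hence every segment joining $[a,a']$ to $[b,b']$ is an affine diameter. Infinitely many of these pass through the center of the parallelogram $aa'b'b$. The center is an interior point of $K$, which contradicts (\ref{eq:finite}).

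Now let $D$ be an affine diameter through $x\in\inte K$, with direction $v_0$. By the closed graph property, diameters with directions near $v_0$ are close to $D$. They meet $\inte K$, so they too are unique in their directions. Thus near $v_0$ the map $\Xi_x$ is a continuous tangent vector field with an isolated zero at $v_0$. We call the index of this zero the {\it index of $D$ at $x$}. The zero at $-v_0$ has the same index, since a vector field on a surface and its negative have equal indices.

Choose orthonormal coordinates with $x=0$ and $v_0=e_3$. For small $w\in\R^2$, let $(\eta(w),0)$ be the point where the affine diameter with direction $(w,1)$ crosses the plane $e_3^\perp$. In the chart $w\mapsto(w,1)/|(w,1)|$ the field $\Xi_x$ is a positive multiple of $\eta$. So the index of $D$ at $x$ is the local degree of $\eta$ at $0$.

\begin{Lem}\label{Lem:index}
Assume (\ref{eq:finite}) and let $x\in\inte K$.

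(a) The indices of the affine diameters through $x$ add up to $1$.

(b) If $D$ has non-zero index at $x$, then every point sufficiently close to $x$ lies on an affine diameter whose direction is close to that of $D$.

(c) If the index of $D$ at $x$ is at least $2$ in absolute value, then there are points arbitrarily close to $x$ that lie on two affine diameters with directions arbitrarily close to that of $D$.
\end{Lem}

\proof
(a) If $0\notin\Xi_x(v)$, some vector has positive inner product with all of $\Xi_x(v)$. By the closed graph property, the same vector works for nearby $v$. A partition of unity gives a continuous tangent field $\zeta$, defined outside the finitely many zeros of $\Xi_x$, such that $\langle\zeta(v),\xi\rangle>0$ for all $\xi\in\Xi_x(v)$. This field does not vanish, and around each zero of $\Xi_x$ it has the same index as $\Xi_x$. By the Poincar\'e--Hopf theorem the indices add up to $2$, and each diameter has been counted twice.

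(b) The field $\Xi_{x'}(v)=\Xi_x(v)-P_v(x'-x)$ is a small perturbation of $\Xi_x$, so a zero of non-zero index persists.

(c) An injective continuous map of a planar domain has local degree $\pm1$. So in every neighborhood of $0$ there are $w_1\ne w_2$ with $\eta(w_1)=\eta(w_2)$. The point $(\eta(w_1),0)$ has the required property.
\qed

\begin{Lem}\label{Lem:max}
Assume (\ref{eq:finite}) and let $0\in\inte K$. Suppose that $\rho_K(v)/\rho_K(-v)$ attains its maximum over $S^2$ at $v_0$. Then the chord through $0$ with direction $v_0$ is an affine diameter, and its index at $0$ is $1$.
\end{Lem}

\proof
Let $\mu$ be the maximum. Then $K\subset-\mu K$, and $a=\rho_K(v_0)v_0$ is a boundary point of both bodies. An outer normal $u$ of $-\mu K$ at $a$ is an outer normal of $K$ at $a$, while $-u$ is an outer normal of $K$ at $-a/\mu$. So the chord is an affine diameter. By (\ref{eq:finite}) there are finitely many maximum points, hence $v_0$ is a strict local maximum.

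Take $v_0=e_3$ and put
$$\alpha(w)=\rho_K(w,1),\qquad\beta(w)=\rho_K(-w,-1),\qquad\Phi=\log(\alpha/\beta).$$
The function $\Phi$ is locally Lipschitz and has a strict local maximum at $0$. For almost every $w$ the Minkowski functional is differentiable at $\pm(w,1)$. Denote its gradients there by $n_\pm$, and their projections onto the first two coordinates by $n'_\pm$. Then
$$\nabla\Phi=-\alpha n'_+-\beta n'_- .$$
Write the endpoints of the affine diameter with direction $(w,1)$ as $(\eta,0)+\alpha_1(w,1)$ and $(\eta,0)-\beta_1(w,1)$. Since $\langle n_\pm,\cdot\rangle\le1$ on $K$, we have
$$\langle n'_+,\eta\rangle+\frac{\alpha_1}{\alpha}\le1,\qquad\langle n'_-,\eta\rangle+\frac{\beta_1}{\beta}\le1 .$$
Therefore, for almost all small $w$,
\begin{equation}\label{eq:gradlike}
\langle\nabla\Phi(w),\eta(w)\rangle\ge(\alpha_1+\beta_1)-(\alpha+\beta).
\end{equation}
The right-hand side is continuous. It is positive for small $w\ne0$, because then the chord through the origin is not an affine diameter.

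Choose small $0<r<R$ with $\min_{|w|=r}\Phi>\max_{|w|=R}\Phi$. A sufficiently fine mollification $G$ of $\Phi$ satisfies the same inequality. By (\ref{eq:gradlike}) it also satisfies $\langle\nabla G,\eta\rangle>0$ on the annulus $r\le|w|\le R$. An intermediate level set of $G$ in the annulus is a compact smooth curve separating the two boundary circles, so one of its components surrounds the origin. The field $\eta$ is transversal to this component, hence has winding number $1$ along it.
\qed

\section{Odd functions on the sphere}

Let $g$ be an odd $C^1$ function on $S^2$. The components of $\{g>0\}$ are its {\it positive domains}. A zero $u$ of $g$ is {\it regular} if $\nabla g(u)\ne0$, and {\it singular} otherwise. A regular zero $u$ lies on the boundary of exactly one positive domain, which we denote by $\Omega(u)$. We call a positive domain $\Omega$ {\it principal} if
$$\Omega=\Omega(u)=\Omega(-u)$$
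for some regular zero $u$. For example, the positive hemisphere of a linear function is principal.

We need the Vietoris--Begle theorem in the following form. Here cohomology is \v Cech cohomology with integer coefficients.

\begin{Thm}\label{Thm:VB}{\rm(\cite{Sp}, Theorem 6.9.15)}
A continuous surjection between compact metric spaces, all of whose fibers have trivial reduced cohomology, induces an isomorphism in cohomology.
\end{Thm}

Its use for set-valued maps goes back to Eilenberg and Montgomery \cite{EM}. The general plan of the next proof, which is to extract an impossible retraction of a ball from a family of functions on the sphere, was applied to concurrent normals by Pardon \cite{P}.

\begin{Lem}\label{Lem:noprincipal}
For every odd function $H\in C^1(S^2)$ there exists $x\in\R^3$ such that $g_x(u)=H(u)-\langle x,u\rangle$ has no principal domain.
\end{Lem}

\proof
First, an odd function has at most one principal domain. Let $\Omega$ and $\Omega'$ be principal, with corresponding zeros $u$ and $u'$. There is a path $\gamma$ from $u$ to $-u$ that lies in $\Omega$ apart from its endpoints, and a similar path $\gamma'$ for $\Omega'$. They project to non-contractible loops in the projective plane, and two such loops always meet. So $\gamma$ meets $\gamma'$ or $-\gamma'$. Comparing signs, we see that either the common point lies in $\Omega\cap\Omega'$, or $u=\pm u'$. In both cases $\Omega=\Omega'$.

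Suppose now that every $g_x$ has a principal domain $\Omega_x$. We claim that
\begin{equation}\label{eq:open}
\{(x,w):w\in\Omega_x\}\quad\mbox{is open in }\R^3\times S^2 .
\end{equation}
Let $w\in\Omega_x$, and let $u$ be a regular zero with $\Omega_x=\Omega(u)=\Omega(-u)$. Take a short arc $\sigma$ through $u$ along which the derivative of $g_x$ does not vanish. Denote its endpoints by $u_\pm$, where $g_x(u_-)<0<g_x(u_+)$. Both $u_+$ and $-u_-$ lie in $\Omega_x$. So some compact connected set $C\subset\Omega_x$ contains these two points and a neighborhood of $w$. If $y$ is close to $x$, then $g_y>0$ on $C$, and $g_y$ has a single zero $u'$ on $\sigma$, which is regular. Arcs on which $g_y$ is positive lead from $u'$ to $u_+$ and from $-u'$ to $-u_-$. Hence the positive domain of $g_y$ containing $C$ is principal, that is, $C\subset\Omega_y$. This proves (\ref{eq:open}).

Let $Y_x$ be the component of $S^2\setminus\Omega_x$ that contains the connected set $-\Omega_x$. It is compact and connected. Its complement is connected as well. Otherwise some component $V$ of $S^2\setminus Y_x$ would miss $\Omega_x$, and $Y_x\cup V$ would be a larger connected subset of $S^2\setminus\Omega_x$. By Alexander duality, $Y_x$ has trivial reduced cohomology.

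The map $x\mapsto Y_x$ has closed graph. Indeed, let $x_j\to x$, $u_j\in Y_{x_j}$ and $u_j\to u$. After passing to a subsequence, $Y_{x_j}$ converges in the Hausdorff metric to a connected set $Y$ containing $u$. By (\ref{eq:open}), $Y$ misses $\Omega_x$ and contains $-\Omega_x$. Thus $Y\subset Y_x$.

Choose $R$ large. For $|x|=R$ the function $g_x/R$ is $C^1$-close to the linear function $-\langle x/R,\cdot\rangle$. So it has only one positive domain, and this domain contains $-x/R$. Consequently $x/R\in Y_x$. The set
$$\mathcal Y=\{(x,u):|x|\le R,\ u\in Y_x\}$$
is compact. Theorem \ref{Thm:VB}, applied to its projection onto the ball $\{|x|\le R\}$, gives $\check H^2(\mathcal Y)=0$. But the identity map of $S^2$ factors through $\mathcal Y$ as $u\mapsto(Ru,u)\mapsto u$. This is a contradiction.
\qed

\medskip

The second part of the next lemma is a version of Youngs' theorem \cite{Y} that a non-bipartite quadrangulation of the projective plane cannot be colored with three colors. We include the proof.

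\begin{Lem}\label{Lem:domains}
Let $g\in C^2(S^2)$ be an odd function with finitely many critical points and no principal domain. Then $g$ has at least three positive domains. If all singular zeros of $g$ are non-degenerate critical points, then it has at least four.
\end{Lem}

\proof
Suppose that the positive domains are $\Omega_1,\dots,\Omega_k$, with $k\le3$. Let $X$ be the sphere with the finitely many singular zeros removed. It is connected. Put $\chi=i$ on $\Omega_i\cup(-\Omega_i)$, so that $\chi$ is an even function on $\{g\ne0\}$. The two sides of the zero set at a regular zero $u$ belong to $\Omega(u)$ and $-\Omega(-u)$. Since there is no principal domain, $\chi$ takes different values on the two sides.

If $k\le2$, the function $(-1)^\chi\operatorname{sign}g$ extends to a locally constant function on $X$. It is odd, which is impossible.

Let $k=3$, and let all singular zeros be non-degenerate. To a crossing of the zero set from $\chi=i$ to $\chi=j$ assign the {\it jump} $1$ or $-1$, whichever is congruent to $j-i$ modulo $3$. Near each point of $X$ there is a locally constant integer-valued function on $\{g\ne0\}$ with these jumps, unique up to an additive constant. Its monodromy along a loop is the sum of the jumps, and this sum is divisible by $3$.

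A small circle around a singular zero either misses the zero set (at an extremum) or crosses it exactly four times (at a saddle). A sum of four numbers $\pm1$ that is divisible by $3$ equals zero. Loops around the singular zeros generate the fundamental group of $X$, so the monodromy is trivial. We obtain a locally constant integer-valued function $M$ on all of $\{g\ne0\}$ with the prescribed jumps.

Since $\chi$ is even, $M(u)$ and $M(-u)$ have the same jumps. Their difference is therefore constant, and being odd it vanishes. Thus $M$ is even. Now $(-1)^M\operatorname{sign}g$ is odd and extends to a locally constant function on $X$, which is again impossible.
\qed

\section{Main results}

We begin with the bound for arbitrary bodies. The first step of the proof is the classical argument at a point of least asymmetry, cf.\ \cite{K}.

\begin{Thm}\label{Thm:five}
Every convex body in $\R^3$ has an interior point that lies on at least five affine diameters.
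\end{Thm}

\proof
Suppose that $N(K)\le4$. In particular, (\ref{eq:finite}) holds. The function
$$\mu(x)=\max_{v\in S^2}\frac{\rho_{K-x}(v)}{\rho_{K-x}(-v)}=\max_{u\in S^2}\frac{h(u)-\langle x,u\rangle}{h(-u)+\langle x,u\rangle}$$
is continuous on $\inte K$ and tends to infinity at the boundary. Place the origin at a point where it is minimal, and write $\mu=\mu(0)$. We have $\mu>1$, since otherwise $K=-K$ and every chord through the origin is an affine diameter.

Let $U=\{u\in S^2:h(u)=\mu h(-u)\}$. It contains no antipodal pair, because $\mu>1$. Its convex hull contains the origin. Indeed, if some vector $z$ had positive inner product with all of $U$, then $\mu(\epsilon z)<\mu$ for small $\epsilon>0$.

Recall that $K\subset-\mu K$. The set $U$ consists of the outer unit normals of $-\mu K$ at the common boundary points of these two bodies. Normal cones are convex and contain no lines. So if there were at most two common boundary points, the relation $0\in\operatorname{conv}U$ would give an antipodal pair in $U$. Hence there are at least three. Their directions are maximum points of $\rho_K(v)/\rho_K(-v)$, and no two of them are opposite.

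By Lemma \ref{Lem:max}, the origin lies on three affine diameters of index $1$. By Lemma \ref{Lem:index}(a) and our assumption, it lies on exactly one more, and that one has index $-2$. By Lemma \ref{Lem:index}(c), there are points arbitrarily close to the origin that lie on two diameters with directions close to the fourth one. By Lemma \ref{Lem:index}(b), such points also lie on diameters with directions close to each of the first three. This contradicts $N(K)\le4$.
\qed

\medskip

To show that five is optimal, we look for a body in which a diameter of index $-2$ splits into two and no more. We use a piecewise quadratic monkey saddle. Saddles of this kind appear in the work of Gemmer and Venkataramani \cite{GV} on thin elastic sheets.

Divide the plane into six closed sectors $S_0,\dots,S_5$ of angle $\pi/3$, the axis of $S_i$ having polar angle $i\pi/3$. In $S_i$ we use coordinates $(y_1,y_2)$ in the standard frame rotated by $i\pi/3$. Thus $S_i=\{y_1\ge\sqrt3\,|y_2|\}$. Define
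$$q(y)=\frac{(-1)^i}{2}\left(y_1^2-3y_2^2\right),\qquad y\in S_i .$$
On the common ray of two adjacent sectors both expressions vanish. Their gradients there have length $\sqrt3\,|y|$, are orthogonal to the ray, and point into the even sector. Hence $q$ has a Lipschitz gradient. It is odd, and it is invariant under the reflections in the axes of the sectors. For $u=(y,s)\in S^2\subset\R^2\times\R$ put $F(u)=q(y)$.

\begin{Prop}\label{Prop:example}
For every $x\in\R^3$, the function $F(u)-\langle x,u\rangle$ has at most five antipodal pairs of critical points on $S^2$.
\end{Prop}

\proof
Write $x=(p,z)\in\R^2\times\R$. The critical points are the solutions of
\begin{equation}\label{eq:lagrange}
\nabla q(y)-\lambda y=p,\qquad-\lambda s=z,\qquad|y|^2+s^2=1 .
\end{equation}
The antipode of a solution $(y,s,\lambda)$ is $(-y,-s,-\lambda)$. So we have to count the solutions with $\lambda>0$, and the pairs of solutions with $\lambda=0$. If $(p_1,p_2)$ are the coordinates of $p$ in the frame of $S_i$, the first equation in $S_i$ reads
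\begin{equation}\label{eq:sector}
\begin{array}{lll}
(1-\lambda)y_1=p_1,&\quad(3+\lambda)y_2=-p_2&\quad\mbox{for even }i,\\[2pt]
(1+\lambda)y_1=-p_1,&\quad(3-\lambda)y_2=p_2&\quad\mbox{for odd }i.
\end{array}
\end{equation}

Let $p=0$. The poles $y=0$ form one pair. If $y\ne0$ and $\lambda\ge0$, then $\lambda=1$, $s=-z$, and $y$ lies on the axis of an even sector. This gives at most three more pairs.

Let $p\ne0$. By symmetry we may assume that the polar angle of $p$ is in $[0,\pi/3]$. Then there are $a>0$ and $\kappa\in[0,3]$ such that $(p_1,\sqrt3\,p_2)$ equals
$$a(2,\,2\kappa),\qquad a(1+\kappa,\,\kappa-3),\qquad a(\kappa-1,\,-3-\kappa)$$
in the frames of $S_0$, $S_1$, $S_2$, respectively. In the frames of $S_3$, $S_4$, $S_5$ the signs are reversed. Put
$$l=\frac{3-\kappa}{1+\kappa},\qquad L=\frac{3+\kappa}{1-\kappa}\ \mbox{ if }\kappa<1,\qquad L=\infty\ \mbox{ if }\kappa\ge1 .$$
We first describe the set
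$$\Gamma=\{(y,\lambda):\lambda\ge0,\ \nabla q(y)-\lambda y=p\}.$$
To do this we solve (\ref{eq:sector}) and impose $y_1\ge\sqrt3\,|y_2|$.

\begin{itemize}
\item In $S_0$ there is one solution for each $\lambda\in[0,1)$.

\item In $S_1$ there are none, since $y_1$ would be negative.

\item In $S_2$ there is one solution for each $\lambda\in(1,l]$ if $\kappa<1$, and for each $\lambda\in[l,1)$ if $\kappa>1$. If $\kappa=1$, then $\lambda=l=1$, and the solutions form the half-line $y_1\ge\sqrt3\,y_2=a$.

\item In $S_3$ the condition is $|3-\lambda|\ge\kappa(1+\lambda)$. If $\kappa>0$, there is one solution for each $\lambda\in[0,l]\cup[L,\infty)$. If $\kappa=0$, then $l=L=3$, there is one solution for each $\lambda\ne3$, and for $\lambda=3$ the solutions form the segment $\sqrt3\,|y_2|\le y_1=a/2$.

\item In $S_4$ there is one solution for each finite $\lambda\in(1,L]$.

\item In $S_5$ the condition is $(\kappa-1)|3-\lambda|\ge(3+\kappa)(1+\lambda)$. It holds only for $\kappa=3$ and $\lambda=0$, and that solution also lies in $S_0$.
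\end{itemize}

At $\lambda=l$ the pieces in $S_3$ and $S_2$ meet on the common ray of these sectors, at the point with $y_1=a(1+\kappa)/2$. If $\kappa<1$, then at $\lambda=L$ the pieces in $S_4$ and $S_3$ meet on their common ray, at the point with $y_1=a(1-\kappa)/2$. So $\Gamma$ is the union of the following three curves.

\begin{itemize}
\item The curve $\Gamma_1$ is the piece in $S_0$, with $\lambda$ increasing.

\item The curve $\Gamma_2$ runs in $S_3$ from $\lambda=0$ to $\lambda=l$. If $\kappa=0$, it next follows the half $y_2\le0$ of the segment. It then runs through the piece in $S_2$, with $\lambda$ moving from $l$ toward $1$ (or along the half-line, if $\kappa=1$).

\item The curve $\Gamma_3$ runs through the piece in $S_4$, with $\lambda$ increasing. If $\kappa=0$, it next follows the half $y_2\ge0$ of the segment. If $\kappa<1$, it continues in $S_3$ from $\lambda=L$ to infinity.
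\end{itemize}

The solutions of (\ref{eq:lagrange}) with $\lambda>0$ correspond bijectively to the points of $\Gamma$ where $\lambda>0$ and the function
$$\Psi=|y|^2+\frac{z^2}{\lambda^2}$$
equals $1$. On each piece parametrized by $\lambda$ we have
$$\Psi=\frac{p_1^2}{(1\mp\lambda)^2}+\frac{p_2^2}{(3\pm\lambda)^2}+\frac{z^2}{\lambda^2},$$
with the upper signs in the even sectors. A term with zero numerator is omitted. This is a strictly convex function of $\lambda$. It is strictly decreasing for $\lambda>1$ in the even sectors, and for $\lambda>3$ in the odd ones.

It follows that $\Psi$ strictly decreases along $\Gamma_3$. (On the half-segment, $\lambda$ is constant and $y$ moves toward the axis.)

We claim that along each of $\Gamma_1$ and $\Gamma_2$ the function $\Psi$ first strictly decreases and then strictly increases, where either stage may be absent. For $\Gamma_1$ this follows from convexity. Consider $\Gamma_2$ with $\kappa\le1$. On its first piece $\Psi$ is strictly convex. On the rest it strictly increases: on the half-segment and on the half-line $|y|$ grows with $\lambda$ fixed, and otherwise $\lambda$ decreases toward $1$ in an even sector.

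If $\kappa>1$, then $\Gamma_2$ is parametrized by $\lambda\in[0,1)$. For $\kappa=3$ it consists of a single piece. For $1<\kappa<3$ it consists of two pieces, which meet at $\lambda=l\in(0,1)$. There $y_1^2=3y_2^2=\frac34|y|^2$ in both frames. So the right derivative of $\Psi$ minus the left derivative equals
$$\left(\frac{2y_1^2}{1-l}-\frac{2y_2^2}{3+l}\right)-\left(-\frac{2y_1^2}{1+l}+\frac{2y_2^2}{3-l}\right)
=3|y|^2\left(\frac1{1-l^2}-\frac1{9-l^2}\right)>0 .$$
Thus $\Psi$ is strictly convex on all of $\Gamma_2$, and the claim is proved.

Consequently, $\Psi$ takes the value $1$ at most twice on $\Gamma_1$, at most twice on $\Gamma_2$, and at most once on $\Gamma_3$. This finishes the proof if (\ref{eq:lagrange}) has no solutions with $\lambda=0$.

Suppose that it has such solutions. Then $z=0$, and $\Psi=|y|^2$ extends to $\lambda=0$. The only points of $\Gamma$ with $\lambda=0$ are the initial points $(y_0,0)$ and $(-y_0,0)$ of $\Gamma_1$ and $\Gamma_2$. So $|y_0|\le1$, and the solutions with $\lambda=0$ are $(\pm y_0,\pm\sqrt{1-|y_0|^2})$, which form at most two pairs. On $\Gamma_1$ and $\Gamma_2$ the function $\Psi$ now starts from a value not exceeding $1$. By the claim, it equals $1$ at most once on each of them for $\lambda>0$. The total is again at most $2+1+1+1=5$.
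\qed

\begin{Thm}\label{Thm:example}
Arbitrarily close to the unit ball in $\R^3$ there are bodies of constant width with $C^{1,1}$ boundary in which no point lies on more than five affine diameters.
\end{Thm}

\proof
For $\epsilon>0$ put
$$h(u)=|u|\left(1+\epsilon F(u/|u|)\right).$$
The gradient of $h$ is locally Lipschitz away from the origin. For almost every $u\in S^2$, the restriction of $D^2h(u)$ to $u^\perp$ is $I+O(\epsilon)$, uniformly in $u$. So for small $\epsilon$ the function $h(u)-|u|/2$ is convex. Hence $h$ is the support function of the Minkowski sum $K$ of a convex body and a ball, and $\partial K$ is $C^{1,1}$.

Since $F$ is odd, $K$ has constant width $2$, and $f_x(u)=\epsilon F(u)-\langle x,u\rangle$. By (\ref{eq:c}) and Proposition \ref{Prop:example}, $N(K,x)\le5$ for all $x$.
\qed

\medskip

No body of class $C^2_+$ has this property.

\begin{Thm}\label{Thm:seven}
Every convex body of class $C^2_+$ in $\R^3$ has an interior point that lies on at least seven affine diameters. Arbitrarily close to the unit ball there are real-analytic bodies of constant width and of class $C^2_+$ in which no point lies on more than seven.
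\end{Thm}

\proof
Apply Lemma \ref{Lem:noprincipal} to the odd part $H$ of the support function, and let $x$ be the resulting point. The functions $f_x$ and $g_x=Wf_x$ have the same positive domains and the same regular zeros. So $f_x$ has no principal domain. If $f_x$ has infinitely many critical points, we are done by Lemma \ref{Lem:smooth}(b). Otherwise Lemma \ref{Lem:domains} applies to $f_x$. We show that there is a non-empty open set of points $y$ for which $f_y$ has at least four local maxima.

Let $\Omega$ be a positive domain of $f_x$. The function $f_x$ vanishes on $\partial\Omega$. So for $y$ close to $x$, the maximum of $f_y$ over $\overline\Omega$ is attained inside $\Omega$ and is close to $\max_\Omega f_x$. This settles the case of four or more positive domains.

In the remaining case $f_x$ has three positive domains and a degenerate singular zero $u$. Let $m>0$ be the smallest of the maxima of $f_x$ over the three domains. We have $x=c(u,0)$, and the form $D^2H(u)$ on the plane $u^\perp$ is degenerate, hence semidefinite. Since $D^2H$ is odd, after replacing $u$ by $-u$ we may assume that it is negative semidefinite. Take a small $t>0$ and put $x'=c(u,t)$. By (\ref{eq:hess}), $u$ is a strict local maximum of $f_{x'}$, with value $t$. If $t$ is small enough and $y$ is close enough to $x'$, then $f_y$ has a local maximum near $u$ with value less than $m/2$. It also has a local maximum with value greater than $m/2$ in each of the three domains.

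By Lemma \ref{Lem:smooth}(a), we can choose $y$ in our open set so that all critical points of $f_y$ are non-degenerate. Let $E\ge4$ be the number of local maxima of $f_y$. Since $f_y$ is odd, it has $E$ local minima. By the Poincar\'e--Hopf theorem it has $2E-2$ saddles. So there are $2E-1\ge7$ antipodal pairs of critical points, and Lemma \ref{Lem:smooth}(b) proves the first statement.

For the second statement, let $h(u)=1+\epsilon u_1u_2u_3$ on $S^2$. For small $\epsilon>0$ this defines a real-analytic body of constant width and of class $C^2_+$. It suffices to show that $u_1u_2u_3-\langle x,u\rangle$ has at most $14$ critical points for every $x\in\R^3$. This is an instance of the count of eigenvectors of a tensor \cite{CS}, and we verify it directly, including the finiteness.

The critical points are the real solutions with $w=1$ of the system
\begin{gather*}
u_2u_3-x_1w^2=\lambda u_1,\qquad u_1u_3-x_2w^2=\lambda u_2,\qquad u_1u_2-x_3w^2=\lambda u_3,\\
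u_1^2+u_2^2+u_3^2=w^2 .
\end{gather*}
These are four quadrics in $\mathbb{CP}^4$. If $w=0$, then $\lambda u_i^2=u_1u_2u_3$ for each $i$. When $\lambda\ne0$ the squares $u_i^2$ are equal, and when $\lambda=0$ two of the $u_i$ vanish. In both cases the last equation gives $u=0$. So the only solution with $w=0$ is the point $u=0$, $\lambda=1$.

Near this point, in the chart $\lambda=1$, the first three equations determine $u=O(w^2)$. The last one becomes $w^2+O(w^4)=0$. Thus the point is an isolated solution of multiplicity $2$. A component of positive dimension would meet the hyperplane $w=0$, so the solution set is finite. By B\'ezout's theorem there are at most $16-2=14$ solutions with $w\ne0$.
\qed

\medskip

An interior point of a body of constant width that lies on $k$ affine diameters lies on the normals at exactly $2k$ boundary points. If such a body has $C^2$ boundary, its principal curvatures are at least the reciprocal of the width, so it is of class $C^2_+$. This gives the following corollary, in which the lower bound of ten is due to Heil.

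\begin{Cor}
Every body of constant width in $\R^3$ has an interior point that lies on ten normals, and ten is best possible, even for $C^{1,1}$ boundaries. If the boundary is $C^2$, some interior point lies on fourteen normals, and fourteen is best possible, even for real-analytic boundaries.
\end{Cor}

\begin{thebibliography}{WWW}

\bibitem[CS]{CS}
D.~Cartwright, B.~Sturmfels, {\it The number of eigenvalues of a tensor}, Linear Algebra Appl. {\bf 438} (2013), 942--952.

\bibitem[CFG]{CFG}
H.~T.~Croft, K.~J.~Falconer, R.~K.~Guy, {\it Unsolved problems in geometry}, Springer-Verlag, New York, 1991.

\bibitem[EM]{EM}
S.~Eilenberg, D.~Montgomery, {\it Fixed point theorems for multi-valued transformations}, Amer. J. Math. {\bf 68} (1946), 214--222.

\bibitem[GV]{GV}
J.~A.~Gemmer, S.~C.~Venkataramani, {\it Shape selection in non-Euclidean plates}, Physica D {\bf 240} (2011), 1536--1552.

\bibitem[G]{G}
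B.~Gr\"unbaum, {\it Measures of symmetry for convex sets}, Proc. Sympos. Pure Math., Vol. VII, Amer. Math. Soc., Providence, RI, 1963, 233--270.

\bibitem[GT]{GT}
Q.~Guo, G.~Toth, {\it Dual mean Minkowski measures and the Gr\"unbaum conjecture for affine diameters}, Pacific J. Math. {\bf 292} (2018), 117--137.

\bibitem[H1]{H1}
E.~Heil, {\it Existenz eines 6-Normalenpunktes in einem konvexen K\"orper}, Arch. Math. (Basel) {\bf 32} (1979), 412--416; correction, ibid. {\bf 33} (1979), 496.

\bibitem[H2]{H2}
E.~Heil, {\it Concurrent normals and critical points under weak smoothness assumptions}, Ann. New York Acad. Sci. {\bf 440} (1985), 170--178.

\bibitem[JZ]{JZ}
X.~Jiao, H.~Zhu, {\it Barycentric cuts at maximal depth and a five-cut theorem}, preprint, arXiv:2608.01721.

\bibitem[K]{K}
V.~L.~Klee, {\it The critical set of a convex body}, Amer. J. Math. {\bf 75} (1953), 178--188.

\bibitem[Ko]{Ko}
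A.~Kosi\'nski, {\it On a problem of Steinhaus}, Fund. Math. {\bf 46} (1958), 47--59.

\bibitem[P]{P}
J.~Pardon, {\it Concurrent normals to convex bodies and spaces of Morse functions}, Math. Ann. {\bf 352} (2012), 55--71.

\bibitem[PTW]{PTW}
Z.~Pat\'akov\'a, M.~Tancer, U.~Wagner, {\it Barycentric cuts through a convex body}, Discrete Comput. Geom. {\bf 68} (2022), 1133--1154.

\bibitem[Sc]{Sc}
R.~Schneider, {\it Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, Cambridge, 2014.

\bibitem[So]{So}
V.~Soltan, {\it Affine diameters of convex bodies --- a survey}, Expo. Math. {\bf 23} (2005), 47--63.

\bibitem[Sp]{Sp}
E.~H.~Spanier, {\it Algebraic topology}, McGraw-Hill, New York, 1966.

\bibitem[Y]{Y}
D.~A.~Youngs, {\it 4-chromatic projective graphs}, J. Graph Theory {\bf 21} (1996), 219--227.

\end{thebibliography}

\end{document}
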